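\documentclass[11pt,a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QH}{\widetilde{\mathrm{QH}}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Minimal galleries in buildings and counting quasi-morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and Fujiwara proved that a group acting on an irreducible building of
non-spherical, non-affine type has an infinite-dimensional space of non-trivial
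quasi-morphisms, provided the action is Weyl-transitive or some apartment has a
cocompact stabilizer. We give a short combinatorial proof. The quasi-morphisms
count the occurrences of a fixed element of the Weyl group in the Weyl distance
from a chamber to its image, and their defect is at most~$9$. No CAT(0)
geometry and no theory of rank one isometries is needed.
\end{abstract}
\maketitle

\section{Introduction}

A real function $f$ on a group $G$ is a \textbf{quasi-morphism} if its
\textbf{defect} $\sup_{g,h}|f(g)+f(h)-f(gh)|$ is finite. Sums of a
homomorphism and a bounded function are the trivial examples, and $\QH(G)$
stands for the space of all quasi-morphisms modulo these. The classical
non-trivial examples are those of Brooks \cite{Bro81} on a free group: count
the occurrences of a fixed word in a reduced word, and subtract the occurrences
of its inverse. Our purpose is to show that the same recipe works in buildings,
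and that it gives an elementary proof of the theorem below.

We view a building of type $(W,S)$ as a set $X$ of chambers with a \textbf{Weyl
distance} $\delta:X\times X\to W$. Automorphisms preserve $\delta$ by
definition. An action is \textbf{Weyl-transitive} if it is transitive on each
fibre of $\delta$.

\begin{thm}[Caprace--Fujiwara {\cite[Th.~1.1]{CF10}}]\label{thm:main}
Let a group $G$ act by automorphisms on a building $X$ whose type $(W,S)$ is
irreducible, of finite rank, and neither spherical nor affine. Suppose that
\begin{enumerate}
\item the action is Weyl-transitive, or
\item the stabilizer in $G$ of some apartment acts cocompactly on that
apartment.
\end{enumerate}
Then $\QH(G)$ has infinite dimension.
\end{thm}

The quasi-morphisms are easy to describe. Call a product of elements of $W$
\textbf{reduced} if its length is the sum of the lengths of its terms. For
$w\neq1$ and $u$ in $W$, let $N_w(u)$ be the largest $n\geq0$ such that $u$ is
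a reduced product $u_0wu_1\cdots wu_n$. Fix a chamber $c$ and put
\begin{equation}\label{eq:def}
\varphi_w(u)=N_w(u)-N_{w\inv}(u),\qquad
f_w(g)=\varphi_w\big(\delta(c,gc)\big).
\end{equation}

\begin{remark}\label{rem:intro}\
\begin{itemize}
\item[(a)] As in \cite{CF10}, the building need not be thick or locally finite,
and the action need not be proper.
\item[(b)] For the elements $w$ that we use, $f_w$ is an integer-valued
quasi-morphism of the whole group $\Aut(X)$, of defect at most $9$. It is
constant on the double cosets of the stabilizer of $c$.
\item[(c)] The proof also covers every action with finitely many orbits of
chambers, see Remark~\ref{rem:cocompact}.
\end{itemize}
\end{remark}

The main examples are the Kac--Moody groups over integral domains whose Weyl
group is as in the theorem. Caprace and Fujiwara obtained in this way finitely
presented simple groups of infinite commutator width \cite{CF10}.

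\medskip
Their proof of Theorem~\ref{thm:main} takes place in the CAT(0) realization of
$X$ \cite{Dav98}. Starting from the study of flats in \cite{CHa09}, they
characterize the rank one isometries of Coxeter groups and buildings and show
that these are contracting. They then produce two independent inequivalent ones
in $G$ and apply the construction of Bestvina and Fujiwara \cite{BF09}. We use
none of these results, nor do we recover that characterization. Instead we
single out certain elements of $W$, called \emph{barriers}. The key point
(Proposition~\ref{prop:key}) is that if a minimal gallery of $X$ contains a
barrier, then for any chamber $z$, either the part before the barrier leads
straight towards $z$, or the part after it leads straight away from $z$. This
is all that Brooks' tripod argument requires. Besides textbook facts on Coxeter
groups and buildings, the only outside tools are the Perron--Frobenius theorem
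and B.~H.~Neumann's lemma on coverings by cosets.

Several ingredients have precedents. Counting disjoint occurrences is the
variant of Brooks' construction due to Epstein and Fujiwara \cite{EF97}.
Fern\'os, Forester and Tao \cite{FFT19} obtain a uniform defect in this way for
cube complexes, using medians, for which Proposition~\ref{prop:key} is our
substitute. Test words with unequal gaps are a standard device, see
\cite{BF02}. Barriers are made of strongly separated walls, a notion due to
Behrstock and Charney \cite{BC12}. The existence of such walls in $W$ is not
new: it follows from the work of Caprace and Sageev \cite{CS11} applied to the
Niblo--Reeves cube complex, cf.\ Caprace and Hume \cite[\S5.1]{CHu15}. We prove
it directly by linear algebra; the orthogonality step in that proof is related
to \cite[Lem.~11]{Cap06}. Proposition~\ref{prop:semigroup} is in the spirit of
Yang's extension lemma \cite{Yan19}. The proof of Proposition~\ref{prop:key}
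uses the familiar folding of galleries under retractions \cite{GL05,APV17}, and
its closest relative known to us is the attracting property of combinatorial
hulls of regular axes in \cite[\S4.2]{CHu15}. For contraction properties of
geodesics in $W$ itself, see \cite{CG25,CCT26}.

\medskip
Section~\ref{sec:prel} collects basic facts on roots.
Section~\ref{sec:Coxeter} constructs a large semigroup of barriers in $W$.
Section~\ref{sec:buildings} turns to buildings and ends with the proof of
Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Convention.}
Throughout, $(W,S)$ is as in Theorem~\ref{thm:main} and $\ell$ is its length
function.

\section{Roots, walls and minimal galleries}\label{sec:prel}

Let $V$ be the real vector space with basis $(e_s)_{s\in S}$ and symmetric
bilinear form $(e_s|e_t)=-\cos(\pi/m_{st})$, with its standard $W$-action. The
\textbf{roots} are the vectors $we_s$. Each root $\alpha$ is positive or
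negative, and defines a reflection $r_\alpha\in W$ acting by
$v\mapsto v-2(\alpha|v)\alpha$. The root $we_s$ is positive if and only if
$\ell(ws)>\ell(w)$.

We identify a root $\alpha$ with the half-space
$\{w\in W\mid w\inv\alpha\text{ is positive}\}$. This identification is
$W$-equivariant, and $-\alpha$ is the complement of $\alpha$. The partition
$\{\alpha,-\alpha\}$ of $W$ is a \textbf{wall}. Two roots $\alpha,\beta$
\textbf{cross} if the four sets $(\pm\alpha)\cap(\pm\beta)$ are non-empty.
Elements of $W$ are also called chambers, and a \textbf{minimal gallery} is a
geodesic of the Cayley graph, whose metric is $d(x,y)=\ell(x\inv y)$. The
following facts are standard; see \cite[Ch.~3]{AB08} for (C1) and (C2),
\cite{BH93} or \cite[\S\S4.5, 4.7]{BB05} for (C3), and
\cite[Ch.~2 and~6]{Hum90} for (C4).

\begin{itemize}
\item[(C1)] The distance $d(x,y)$ is the number of walls separating $x$ from
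$y$. A minimal gallery passes through each wall at most once.
\item[(C2)] If $x,y\in\alpha$, then $d(x,r_\alpha y)>d(x,y)$.
\item[(C3)] Two roots $\alpha,\beta$ cross if and only if $|(\alpha|\beta)|<1$.
The form takes only finitely many values on pairs of crossing roots.
\item[(C4)] Since $(W,S)$ is neither spherical nor affine, the form is not
positive semi-definite. In particular $|S|\geq3$.
\end{itemize}

We write $\beta\Subset\alpha$ if $\beta\subsetneq\alpha$ and no root crosses
both $\alpha$ and $\beta$. The two walls are then called \textbf{strongly
separated}.

Let $u_0,\dots,u_n$ be a minimal gallery, and let $\gamma_k$ be the root
containing $u_k$ but not $u_{k-1}$. We say that the gallery \textbf{enters}
$\gamma_1,\dots,\gamma_n$, in this order. By (C1), these are exactly the roots
containing $u_n$ but not $u_0$, and $u_j\in\gamma_k$ if and only if $j\geq k$.
In particular $\gamma_j\subsetneq\gamma_i$ implies $i<j$.

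\begin{lem}\label{lem:nest}
If $\gamma_j\Subset\gamma_i$, then $\gamma_j\subseteq\gamma_k$ for all
$k\leq i$, and $\gamma_l\subseteq\gamma_i$ for all $l\geq j$.
\end{lem}

\begin{proof}
For $k<l$, the chambers $u_0,u_k,u_n$ lie in three of the four sets
$(\pm\gamma_k)\cap(\pm\gamma_l)$. So either $\gamma_k$ crosses $\gamma_l$, or
$\gamma_l\subseteq\gamma_k$. Now no root crosses both $\gamma_i$ and
$\gamma_j$. Hence $\gamma_k$ contains one of them if $k\leq i$, and $\gamma_l$
is contained in one of them if $l\geq j$.
\end{proof}

\section{Barriers in Coxeter groups}\label{sec:Coxeter}

\subsection{Existence of strongly separated walls}

The Coxeter diagram is connected, and no root is orthogonal to every $e_s$.
Therefore \emph{any two roots are joined by a finite sequence of roots in which
consecutive terms are not orthogonal}. We refer to this as
\textbf{connectedness}. Since $\beta-r_\gamma\beta=2(\beta|\gamma)\gamma$, it
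implies that a $W$-invariant subspace containing a root is equal to $V$. We
shall also use the identity
\begin{equation}\label{eq:reflect}
(\gamma|\eta)-(\gamma|r_\beta\eta)=2(\gamma|\beta)(\beta|\eta).
\end{equation}

\begin{lem}\label{lem:unbounded}
Let $\beta,\gamma$ be roots, possibly equal, with $(\beta|\gamma)\neq0$. For
every $M$ there is a root $\eta$ with $|(\beta|\eta)|>M$ and
$|(\gamma|\eta)|>M$.
\end{lem}

\begin{proof}
Call $\beta$ \emph{unbounded} if $(\beta|\cdot)$ is unbounded on the set of
roots. Replacing a root $\eta$ by $r_\beta\eta$ does not change
$|(\beta|\eta)|$, and by \eqref{eq:reflect} one of these two choices satisfies
$|(\gamma|\eta)|\geq|(\gamma|\beta)|\,|(\beta|\eta)|$. Thus the lemma holds if
$\beta$ is unbounded, and $\gamma$ is then unbounded too. By connectedness, it
remains to find one unbounded root.

By (C4), the least eigenvalue $-\mu$ of the Gram matrix of $(e_s)$ is negative.
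The off-diagonal entries are non-positive and the diagram is connected, so the
Perron--Frobenius theorem provides a corresponding eigenvector $v\in V$ with
all coordinates $\geq1$ (compare \cite[Th.~4.3]{Kac90}). Then
$(v|e_s)\leq-\mu$ for all $s$. A positive root $\alpha=\sum a_se_s$ satisfies
$1=(\alpha|\alpha)\leq(\sum a_s)^2$, whence $(v|\alpha)\leq-\mu$. If
$\ell(ws)>\ell(w)$, it follows that
\[
(v|wsv)=(v|wv)-2(v|e_s)(v|we_s)\leq(v|wv)-2\mu^2.
\]
As $W$ is infinite, $(v|wv)$ is an unbounded function of $w$. Hence so is
$(e_s|we_t)$ for some $s,t\in S$.
\end{proof}

\begin{lem}\label{lem:generate}
For every root $\beta$, the group $W_\beta$ generated by the reflections
$r_\gamma$ with $\gamma\subseteq\beta$ is equal to $W$.
\end{lem}

\begin{proof}
Since $r_\beta\in W_\beta$, we have
$W_{-\beta}=r_\beta W_\beta r_\beta=W_\beta$. If $\gamma\subseteq\beta$, then
\[
W_\gamma\subseteq W_\beta=W_{-\beta}\subseteq W_{-\gamma}=W_\gamma.
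\]
So $W_\beta=W_\gamma$ whenever $\beta$ and $\gamma$ do not cross. If
$(\beta|\gamma)\neq0$, then Lemma~\ref{lem:unbounded} and (C3) give a root
$\eta$ crossing neither of them, and $W_\beta=W_\eta=W_\gamma$. By
connectedness $W_\beta$ is independent of $\beta$, so it contains all
reflections.
\end{proof}

\begin{prop}\label{prop:separated}
There is an infinite sequence of roots
$\alpha_0\Supset\alpha_1\Supset\alpha_2\Supset\cdots$.
\end{prop}

\begin{proof}
For roots $\beta\subsetneq\alpha$, let $U(\alpha,\beta)\subseteq V$ be the span
of the roots crossing both.

One of these subspaces is proper. Indeed, by (C3) there is $\varepsilon\in(0,1)$
such that any two roots with $|(\gamma|\xi)|<\varepsilon$ are orthogonal. By
Lemma~\ref{lem:unbounded}, choose roots $\xi,\eta$ with
$|(\xi|\eta)|>1/\varepsilon$. Then $(\eta|r_\xi\eta)=1-2(\xi|\eta)^2<-1$, so
$\eta$ and $r_\xi\eta$ are strictly nested up to signs. By \eqref{eq:reflect},
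a root $\gamma$ crossing both has $|(\gamma|\xi)|<\varepsilon$, and thus lies
in the hyperplane $\xi^\perp$.

Now choose $\beta\subsetneq\alpha$ such that $U=U(\alpha,\beta)$ has minimal
dimension. In particular $U\neq V$. Let $\gamma\subseteq\beta$ be a root and
put $\beta'=-r_\gamma\alpha$. Applying $r_\gamma$ to $-\alpha\subseteq-\gamma$
gives $\beta'\subseteq\gamma$. Thus $\beta'\subseteq\beta\subseteq\alpha$, and
every root crossing $\alpha$ and $\beta'$ crosses $\beta$. By minimality
$U(\alpha,\beta')=U$. But $r_\gamma$ exchanges the walls of $\alpha$ and
$\beta'$, so $r_\gamma U=U$. Lemma~\ref{lem:generate} now shows that $U$ is
$W$-invariant. Being proper, it contains no root. This means that
$\beta\Subset\alpha$.

Finally, $\beta\Subset\alpha$ implies $-\alpha\Subset-\beta$, hence
$-r_\beta\alpha\Subset\beta$, and we may iterate.
\end{proof}

\subsection{A semigroup of barriers}

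\begin{defn}
An element $w\in W$ is a \textbf{barrier} if there are five roots
$\beta_1\Supset\dots\Supset\beta_5$ with $1\notin\beta_1$ and $w\in\beta_5$.
\end{defn}

\begin{prop}\label{prop:semigroup}
There is a set $\Omega\subset W$ of barriers such that:
\begin{itemize}
\item[(i)] If $g,h\in\Omega$, then $gh\in\Omega$ and
$\ell(gh)=\ell(g)+\ell(h)$.
\item[(ii)] $\Omega$ is not contained in a finite union of cosets of cyclic
subgroups.
\end{itemize}
\end{prop}

\begin{proof}
Take roots $\alpha_0\Supset\dots\Supset\alpha_6$ and a minimal gallery $\Gamma$
from a chamber outside $\alpha_0$ to a chamber in $\alpha_6$. The first chamber
of $\Gamma$ in $\alpha_1$ is not in $\alpha_2$. After a translation, we may
assume that this chamber is $1$. Put
\[
\Omega=\{g\in W\mid g\in\alpha_6\text{ and }g\inv\notin\alpha_0\}.
\]
The roots $\alpha_2,\dots,\alpha_6$ show that each element of $\Omega$ is a
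barrier.

\smallskip\noindent(i).
Put $x=g\inv\notin\alpha_0$ and $y=h\in\alpha_6$. Suppose that some root
$\gamma$ contains $x$ and $y$ but not $1$. It fails to cross $\alpha_i$ for
$i=1$ or $i=2$. The chambers $x,1,y$ lie in three of the four sets
$(\pm\gamma)\cap(\pm\alpha_i)$, so the fourth is empty.

If $i=2$, this says that $\alpha_2\subseteq\gamma$. As $1\notin\gamma$, the
gallery $\Gamma$ enters $\gamma$ after $\alpha_1$. Lemma~\ref{lem:nest} gives
$\gamma\subseteq\alpha_0$, contrary to $x\in\gamma$. If $i=1$, it says that
$-\gamma\subseteq\alpha_1$. As $1\in-\gamma$, the gallery $\Gamma$ enters
$-\gamma$ before $\alpha_2$. Lemma~\ref{lem:nest} gives
$\alpha_3\subseteq-\gamma$, contrary to $y\in\gamma$.

Thus no wall separates $1$ from both $x$ and $y$, and
$\ell(gh)=d(x,y)=\ell(g)+\ell(h)$. Hence some minimal gallery from $1$ to $gh$
passes through $g$, and (C1) gives $gh\in\alpha_6$. In the same way
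$h\inv g\inv\notin\alpha_0$.

\smallskip\noindent(ii).
Let $r=r_{\alpha_6}$ and $r'=r_{\alpha_0}$. By (C2), we have
$\ell(rg)>\ell(g)$ if $g\notin\alpha_6$, and $\ell(gr')>\ell(g)$ if
$g\inv\in\alpha_0$. So for any $u\in W$, a longest element of
$\{u,ru,ur',rur'\}$ belongs to $\Omega$. In other words
$W=\{1,r\}\,\Omega\,\{1,r'\}$.

If (ii) fails, then $W$ is itself a finite union of cosets of cyclic subgroups.
When finitely many cosets cover a group, one of the subgroups involved has
finite index \cite{Neu54}. So $W$ is virtually cyclic. Choose roots with
$|(\xi|\eta)|>1$, and let $P$ be the plane they span. The element
$t=r_\xi r_\eta$ acts trivially on $V/P$. On $P$ it has determinant $1$ and
trace $4(\xi|\eta)^2-2>2$. Hence $(t^n-1)V=P$ for all $n\neq0$. Since $W$ is
virtually cyclic, $\la t^n\ra$ is normal for some $n>0$. Thus $P$ is
$W$-invariant and $P=V$, contradicting $|S|\geq3$.
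\end{proof}

\section{Counting quasi-morphisms of buildings}\label{sec:buildings}

\subsection{Aligned sequences}

Let $(X,\delta)$ be a building of type $(W,S)$. An example is $W$ itself, with
$\delta(x,y)=x\inv y$, and the apartments of $X$ are the copies of this example
in $X$. We have $\delta(y,x)=\delta(x,y)\inv$, each map $\delta(x,\cdot)$ is
onto $W$, and $d=\ell\circ\delta$ is a metric. Call a sequence of chambers
$(x_0,\dots,x_n)$ \textbf{aligned} if $d(x_0,x_n)=\sum_id(x_{i-1},x_i)$. A
minimal gallery is an aligned sequence with steps of length one. We write
$[x,y]$ for the set of all $z$ such that $(x,z,y)$ is aligned. We need two
standard facts \cite[Ch.~5]{AB08}, the first of which is one of the axioms.

\begin{itemize}
\item[(B1)] Let $\delta(x,x')=s\in S$ and $\delta(x,z)=u$. Then either
$\delta(x',z)=su$, or $\delta(x',z)=u$ and $\ell(su)<\ell(u)$.
\item[(B2)] A sequence $(x_0,\dots,x_n)$ is aligned if and only if the product
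$\delta(x_0,x_1)\cdots\delta(x_{n-1},x_n)$ is reduced, and this product is then
$\delta(x_0,x_n)$. Every expression of $\delta(x,y)$ as a reduced product comes
from an aligned sequence from $x$ to $y$.
\end{itemize}

\subsection{Galleries containing a barrier}

\begin{prop}\label{prop:key}
Let $(x,p,q,y)$ be aligned, and suppose that $\delta(p,q)$ is a barrier. Then
every chamber $z$ satisfies $p\in[x,z]$ or $q\in[z,y]$.
\end{prop}

\begin{proof}
Choose a minimal gallery $x=x_0,\dots,x_n=y$ through $p=x_{k_0}$ and
$q=x_{k_6}$. The elements $u_k=\delta(x,x_k)$ form a minimal gallery of $W$.
Let $\gamma_1,\dots,\gamma_n$ be the roots it enters. Since
$u_{k_0}\inv u_{k_6}$ is a barrier, there are indices
$k_0<k_1<\dots<k_5\leq k_6$ with $\gamma_{k_1}\Supset\dots\Supset\gamma_{k_5}$.
Lemma~\ref{lem:nest} yields
\begin{equation}\label{eq:nest}
\gamma_l\subseteq\gamma_{k_2}\subseteq\gamma_i\quad(i\leq k_0,\ l\geq k_3),
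\qquad
\gamma_j\subseteq\gamma_{k_4}\subseteq\gamma_l\quad(l\leq k_3,\ j>k_6).
\end{equation}

Put $z_k=u_k\,\delta(x_k,z)\in W$, so that $d(u_k,z_k)=d(x_k,z)$. One may think
of $z_k$ as the image of $z$ under a retraction centred at $x_k$. The root
$\gamma_k$ consists of the chambers closer to $u_k$ than to $u_{k-1}$, and
$r_{\gamma_k}=u_ku_{k-1}\inv$. So by (B1), the $k$-th step is of one of three
kinds:
\begin{itemize}
\item[(a)] $z_k=z_{k-1}\in\gamma_k$, and $d(x_k,z)=d(x_{k-1},z)-1$;
\item[(b)] $z_k=z_{k-1}\notin\gamma_k$, and $d(x_k,z)=d(x_{k-1},z)+1$;
\item[(c)] $z_{k-1}\in\gamma_k$ and $z_k=r_{\gamma_k}z_{k-1}\notin\gamma_k$.
\end{itemize}
Let $\nu_k$ be the number of indices $l$ with $z_k\in\gamma_l$. Counting walls,
we find
\[
2\nu_k-n=d(u_0,z_k)-d(u_n,z_k).
\]
By (C2), a step of kind (c) decreases $d(u_0,z_k)$ and increases $d(u_n,z_k)$.
The other steps do not move $z_k$. Hence \emph{the sequence $(\nu_k)$ is
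non-increasing}.

If $p\notin[x,z]$, some step $i\leq k_0$ is not of kind (a). Then
$z_i\notin\gamma_i$, and \eqref{eq:nest} gives $\nu_i<k_3$. If $q\notin[z,y]$,
some step $j>k_6$ is not of kind (b). Then $z_{j-1}\in\gamma_j$, and
\eqref{eq:nest} gives $\nu_{j-1}\geq k_3$. Since $i\leq j-1$, these cannot both
happen.
\end{proof}

\begin{cor}\label{cor:order}
Let $(x,p,q,y)$ be as above and let $z\in[x,y]$. If $d(x,z)\geq d(x,q)$, then
$p\in[x,z]$. If $d(x,z)\leq d(x,p)$, then $q\in[z,y]$.
\end{cor}

\begin{proof}
Assume $d(x,z)\geq d(x,q)$. By Proposition~\ref{prop:key} we may suppose that
$q\in[z,y]$. Then $(x,z,q,y)$ is aligned, which forces $z=q$, so $p\in[x,z]$.
The second assertion is symmetric.
\end{proof}

\subsection{The defect}

\begin{prop}\label{prop:defect}
If $w$ is a barrier, then the map $f_w:\Aut(X)\to\ZZ$ defined in \eqref{eq:def}
is a quasi-morphism of defect at most $9$.
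\end{prop}

\begin{proof}
Write $N(x,y)=N_w(\delta(x,y))$. By (B2), this is the largest $n$ for which
there is an aligned sequence $(x,p_1,q_1,\dots,p_n,q_n,y)$ with
$\delta(p_i,q_i)=w$ for all $i$. We say that such a sequence \emph{realizes}
$N(x,y)$. Note that $N(x,y)\geq N(x,m)+N(m,y)$ for $m\in[x,y]$, and that
$\varphi_w(\delta(x,y))=N(x,y)-N(y,x)$.

Fix three chambers $x,y,z$. Put $C_x=[x,y]\cap[x,z]$ and
\[
O_x=\max_{m\in C_x}N(x,m),\qquad I_x=\max_{m\in C_x}N(m,x),
\]
and define the same objects at $y$ and at $z$. We claim that
\begin{equation}\label{eq:tripod}
O_x+I_y-1\leq N(x,y)\leq O_x+I_y+2.
\end{equation}

For the upper bound, take a sequence realizing $n=N(x,y)$. Let $k$ be the
largest index with $p_k\in[x,z]$, or $k=0$ if there is none. If $k>0$, then
$p_k\in C_x$, so $O_x\geq k-1$. If $k<n$, then $q_{k+1}\in C_y$ by
Proposition~\ref{prop:key}, so $I_y\geq n-k-1$. These two inequalities are
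trivial when $k=0$ and $k=n$ respectively. Adding them gives the bound.

For the lower bound, let $m\in C_x$ and $m'\in C_y$ attain the maxima $O_x$ and
$I_y$. We have
\begin{align*}
d(y,z)&\leq d(y,m)+d(m,z)=d(x,y)+d(x,z)-2d(x,m),\\
d(x,z)&\leq d(x,m')+d(m',z)=d(x,y)+d(y,z)-2d(y,m').
\end{align*}
Adding these gives $d(x,m)\leq d(x,y)-d(y,m')=d(x,m')$. Since $N(x,y)\geq I_y$,
we may assume that $k=O_x$ is positive. Let $(p_k,q_k)$ be the last pair in a
sequence realizing $N(x,m)$. Then $(x,p_k,q_k,y)$ is aligned and
$d(x,q_k)\leq d(x,m')$, so $p_k\in[x,m']$ by Corollary~\ref{cor:order}. Hence
$N(x,y)\geq N(x,p_k)+N(m',y)\geq k-1+I_y$. This proves \eqref{eq:tripod}.

Apply \eqref{eq:tripod} to all six ordered pairs of vertices, and let $T$ be
the sum of the six numbers $O_x,I_x,O_y,I_y,O_z,I_z$. Both
\[
N(x,y)+N(y,z)+N(z,x)\qquad\text{and}\qquad N(y,x)+N(z,y)+N(x,z)
\]
lie between $T-3$ and $T+6$. For $(x,y,z)=(c,gc,ghc)$, their difference is
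$f_w(g)+f_w(h)-f_w(gh)$.
\end{proof}

\subsection{Existence of independent quasi-morphisms}

We first work in the building $W$. Call $u$ a \textbf{factor} of $g\in W$ if
$g$ is a reduced product $u'uu''$.

Let $\Omega$ be as in Proposition~\ref{prop:semigroup}, and let
$g=h_1\cdots h_n$, where the $h_i\in\Omega$ all have the same length $L$. Put
$g_i=h_1\cdots h_i$, with the convention that $g_i=1$ for $i\leq0$ and $g_i=g$
for $i\geq n$. The sequence $(g_0,\dots,g_n)$ is aligned and its steps are
barriers. So Corollary~\ref{cor:order} shows, for $z\in[1,g]$ and every integer
$i\geq0$, that
\begin{equation}\label{eq:local}
\ell(z)\geq iL\ \Longrightarrow\ g_{i-1}\in[1,z],\qquad
\ell(z)\leq iL\ \Longrightarrow\ g_{i+1}\in[z,g].
\end{equation}

\begin{lem}\label{lem:pair}
There exist $a,b\in\Omega$ such that neither $b$ nor $b\inv$ is a factor of a
positive power of $a$.
\end{lem}

\begin{proof}
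Pick any $a\in\Omega$, and let $K$ be the finite set of elements of length at
most $2\ell(a)$. By \eqref{eq:local}, we have $[1,a^n]\subseteq\la a\ra K$ for
all $n>0$. A factor of $a^n$, or the inverse of one, has the form $z\inv z'$
with $z,z'\in[1,a^n]$, so it lies in $K\la a\ra K$. This set is a finite union
of cosets of cyclic subgroups, and therefore misses some $b\in\Omega$.
\end{proof}

\begin{prop}\label{prop:independent}
Let $a,b$ be as in Lemma~\ref{lem:pair}, and assume that $\ell(a)=\ell(b)$. For
$k=5,10,15,\dots$ put
\[
w_k=b\,a^{k-1}\,b\,a^{2k-1}\,b\in\Omega.
\]
Then every non-trivial linear combination of the functions $\varphi_{w_k}$ is
unbounded on the semigroup generated by $a$ and $b$.
\end{prop}

\begin{proof}
Let $k$ be the largest index with a non-zero coefficient. For $m\geq1$,
consider $g=(w_ka^{3k-1})^m$. Clearly $N_{w_k}(g)\geq m$. It suffices to show
that neither $w_k\inv$ nor any $w_j^{\pm1}$ with $j<k$ is a factor of $g$, for
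then $\varphi_{w_k}(g)\geq m$ and $\varphi_{w_j}(g)=0$.

Spell out $g=h_1\cdots h_n$ in the letters $a,b$, and let $L=\ell(a)$. If
$h_{t+1}=b$, then $t\in kE$, where $E=\{0,1,3\}+6\ZZ$. Suppose that
$(1,z,z',g)$ is aligned and $z\inv z'=b^{\pm1}$. We then call $\tau=\ell(z)/L$
a \emph{position}. Let $i=\lfloor\tau\rfloor$. By \eqref{eq:local}, the
sequence $(g_{i-1},z,z',g_{i+3})$ is aligned, so $b^{\pm1}$ is a factor of
$g_{i-1}\inv g_{i+3}$. By the choice of $b$, one of the letters
$h_i,\dots,h_{i+3}$ (with index between $1$ and $n$) must be $b$. Thus
\emph{every position is within distance $2$ of $kE$}.

A factor $w_j^{\pm1}$ of $g$ gives two positions differing by $j$. Then $j$ is
within distance $4$ of a multiple of $k$, which is impossible for
$5\leq j\leq k-5$. A factor $w_k\inv$ gives three positions $\tau$, $\tau+2k$,
$\tau+3k$. Since $k>4$, a real number is within distance $2$ of at most one
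multiple of $k$. So $E$ contains $e$, $e+2$ and $e+3$ for some integer $e$.
This fails for each of $e\equiv0,1,3\pmod 6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is a chamber $c$ such that every element of $W$ has a positive power in
the set
\[
D=\{\delta(c,gc)\mid g\in G\}.
\]
Indeed, in case (1) the group $G$ is transitive on chambers, so $D=W$ for any
$c$. In case (2), identify the apartment with $W$ and take $c=1$. The
stabilizer acts through left translations by a subgroup of $W$. This subgroup
is contained in $D$, and it has finite index by cocompactness.

If $\delta(c,gc)$ and $\delta(c,hc)$ belong to $\Omega$, then their product is
reduced, and (B2) applied to $(c,gc,ghc)$ gives
\begin{equation}\label{eq:lift}
\delta(c,ghc)=\delta(c,gc)\,\delta(c,hc).
\end{equation}
In particular $D\cap\Omega$ is a semigroup. Let $a,b$ be as in
Lemma~\ref{lem:pair}. Their defining property survives when each is replaced by
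a positive power, so we may assume that $a,b\in D$. Passing to $a^{\ell(b)}$
and $b^{\ell(a)}$, we may also assume that $\ell(a)=\ell(b)$. Choose
$\tilde a,\tilde b\in G$ with $\delta(c,\tilde ac)=a$ and
$\delta(c,\tilde bc)=b$.

By Proposition~\ref{prop:defect}, the maps $f_{w_k}$ are quasi-morphisms of
$G$. By \eqref{eq:lift} and Proposition~\ref{prop:independent}, every
non-trivial linear combination of them is unbounded on
$\la\tilde a,\tilde b\ra$. In particular they span an infinite-dimensional
space $F$. If $f\in F$ has trivial image in $\QH(G)$, then $f$ is at bounded
distance from a unique homomorphism $\chi:G\to\RR$, which depends linearly on
$f$. If moreover $\chi(\tilde a)=\chi(\tilde b)=0$, then $f$ is bounded on
$\la\tilde a,\tilde b\ra$, and so $f=0$. The kernel of $F\to\QH(G)$ therefore
has dimension at most $2$, and $\QH(G)$ is infinite-dimensional.
\end{proof}

\begin{remark}\label{rem:cocompact}
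The hypothesis on the action served only to find, for some $c$, a pair as in
Lemma~\ref{lem:pair} inside $D$. This is also possible when $G$ has finitely
many orbits of chambers. Start with any pair $a,b$ as in the lemma. Form the
finite directed graph on $G\backslash X$ with an arrow labelled $u\in\{a,b\}$
from $Gx$ to $Gy$ whenever $\delta(x,y)=u$. Arrows of both labels leave every
vertex. Paths lift to $X$, so by (B2) the product of the labels along a closed
path at $Gc$ lies in $D$. Choose a strongly connected component which no arrow
leaves. It contains a closed path labelled by a positive power $a'$ of $a$,
based at $Gc$ say. It also contains a closed path at $Gc$ whose label $b'$
begins with $b$. The pair $a',b'$ has the required property.
\end{remark}

\end{document}
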